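\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{On the largest distance sets in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

A $k$-distance set in $\R^d$ determines exactly $k$ distances, and a locally $k$-distance set determines at most $k$ distances from each of its points. The Johnson set, formed by the $0/1$ vectors of length $d+1$ and weight $k$, is a $k$-distance set in $\R^d$ with $\binom{d+1}{k}$ points.

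We prove, for every $k\geq2$ and all large $d$, that the Johnson set is the unique largest $k$-distance set which is not almost equilateral. Here a set is almost equilateral if all its distances agree up to a factor $1+d^{-c}$, where $c=c(k)>0$. For $k=2,3$ this exception cannot be removed without proving that there are only finitely many tight spherical $4$-designs or $7$-designs.
In the first part we show, with no condition on the distances, that a largest locally $k$-distance set becomes a $k$-distance set after $o(d^{k-1})$ points are deleted.
In the second part we decompose the graph of the smallest distances into cliques, and deduce that a nearly largest set which is not almost equilateral has distances in the ratio $1:\sqrt2:\cdots:\sqrt k$.
In the last part we obtain the exact bound and the uniqueness, both for distance sets and for locally distance sets.

\section{Introduction}

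For a finite set $X\subset\R^d$ and $x\in X$, put $A(x)=\{|x-y| : y\in X,\ y\neq x\}$ and $A(X)=\bigcup_{x}A(x)$. The set $X$ is a {\it $k$-distance set} if $|A(X)|=k$, and a {\it locally $k$-distance set} if $|A(x)|\leq k$ for every $x$. Following Nozaki and Shinohara \cite{NS}, we write $DS_d(k)$ and $LDS_d(k)$ for the largest cardinalities of such sets, and we call similar sets {\it isomorphic}. The basic problem is to find these numbers and the sets which attain them.

\begin{exmp}
The {\it Johnson set} $J_d(k)$ consists of the $0/1$ vectors in $\R^{d+1}$ with exactly $k$ ones. It lies on a sphere in a hyperplane. For $d\geq 2k-1$ it is a $k$-distance set in $\R^d$, with squared distances $2,4,\ldots,2k$.
\end{exmp}

Together with the bound of Bannai--Bannai--Stanton \cite{BBS} and Blokhuis \cite{Blo}, this gives
$$\binom{d+1}{k}\leq DS_d(k)\leq\binom{d+k}{k}.$$
The Johnson set is beaten in several small dimensions \cite{DGS,Lis,GKM,MN}.

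\begin{center}
$\begin{array}{c|ccccc|cc}
k&2&2&2&2&2&3&3\\
d&6&7&8&22&23&8&22\\ \hline
|J_d(k)|&21&28&36&253&276&84&1771\\
\text{known set}&27&29&45&275&277&120&2025
\end{array}$

\smallskip
Table: Some $k$-distance sets larger than the Johnson set
\end{center}

For $k=2$ much is known. Extending work of Musin \cite{Mus}, Glazyrin and Yu \cite{GY} proved that $J_d(2)$ is a largest spherical two-distance set whenever $d\geq7$ and $d+3$ is not an odd square. In Euclidean space, Bu, Lee, Sheng, Tsai, Yi and Yu \cite{Bu} recently proved optimality and uniqueness of $J_d(2)$, outside small dimensions, for the distance ratio $1:\sqrt2$.
For $k\geq3$, Nozaki \cite{Noz} extended the integrality theorem of Larman, Rogers and Seidel \cite{LRS}, and Bannai, Sato and Shigezumi \cite{BSS} studied when a point can be added to $J_d(k)$. We know of no earlier proof that $J_d(k)$ is optimal for $k\geq3$, even among sets with the same distances.

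Define the {\it spread} of $X$ by $\spr(X)=\max A(X)/\min A(X)$. Our main result is the following.

\begin{thm}\label{main}
For every $k\geq2$ there are $c>0$ and $d_0$ with the following property. Let $d\geq d_0$, and let $X$ be a $k$-distance set in $\R^d$ with $\spr(X)\geq1+d^{-c}$.\\
$(\mathrm{i})$ We have $|X|\leq\binom{d+1}{k}$, with equality if and only if $X$ is isomorphic to $J_d(k)$.\\
$(\mathrm{ii})$ If $|X|\geq(1-c)\binom{d+1}{k}$, then the distances of $X$ are in the ratio $1:\sqrt2:\cdots:\sqrt k$.\\
$(\mathrm{iii})$ If $|X|\geq\binom{d+1}{k}-\frac12\binom{d}{k-1}$, then $X$ is isomorphic to a subset of $J_d(k)$.
\end{thm}

The set need not lie on a sphere. Its distances may depend on $d$, their ratios may be arbitrarily large, and some of them may be arbitrarily close to each other. In particular the theorem covers every prescribed set of $k$ distances, and every set which contains a right or obtuse triangle.

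The next theorem has no hypothesis on the spread. It extends to all $k$, with an unspecified constant, the inequality $LDS_d(2)\leq DS_d(2)+2$ of \cite{NS}.

\begin{thm}\label{local}
Fix $k\geq2$. Let $X$ be a locally $k$-distance set in $\R^d$ with $|X|\geq\binom dk$. Then all but $O(d^{\,k-1-1/(k-1)})$ points $x\in X$ have the same set $A(x)$. In particular,
$$LDS_d(k)=DS_d(k)+O(d^{\,k-1-1/(k-1)}).$$
\end{thm}

Combining the two arguments, we obtain the following dichotomy.

\begin{thm}\label{dich}
For every $k\geq2$ there is $c>0$ such that the following holds for all large $d$. Let $X$ be a locally $k$-distance set in $\R^d$ with $|X|\geq\binom{d+1}{k}$. Then either $X$ is isomorphic to $J_d(k)$, or all but $O(d^{\,k-1-1/(k-1)})$ points of $X$ form a $k$-distance set of spread less than $1+d^{-c}$.
\end{thm}

\begin{rem}\label{tight}
We do not exclude almost equilateral sets, so we do not determine $DS_d(k)$ unconditionally. For $k=2,3$ there is a classical obstruction. A tight spherical $4$-design in dimension $d=(2l+1)^2-3$ is a two-distance set with $d(d+3)/2$ points. Choosing one point from each antipodal pair of a tight spherical $7$-design in dimension $d=3l^2-4$ gives a three-distance set with $\binom{d+2}{3}$ points \cite{DGS}. Both sets would be larger than the Johnson set, and both would have spread $1+O(d^{-1/2})$. Their existence is open for infinitely many $l$; see \cite{BMV,Xu}.
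\end{rem}

In Section \ref{sec local} we prove Theorem \ref{local}. In Section \ref{sec clique} we show that the graph of the smallest distances is essentially an edge-disjoint union of cliques. In Section \ref{sec ratio} we attach a form of degree $k$ to each point, and show that each clique through the point gives an approximate linear factor of this form. This determines the distances. In Section \ref{sec opt} we prove Theorems \ref{main} and \ref{dich}.

Throughout, $k\geq2$ is fixed and $d\to\infty$. Implied constants may depend on $k$.

\section{Locally distance sets and distance sets}\label{sec local}

We first set up the polynomial method. Let $(\,,)$ be the standard inner product of $\R^d$. Let $\Hom_i$ be the space of forms of degree $i$, with the inner product $\langle p,q\rangle=p(\partial)q$. We identify $y\in\R^d$ with the linear form $(\cdot,y)$, so that $\langle p,y^i\rangle=i!\,p(y)$.

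Let $\cP_i$ be the space of polynomials of degree at most $i$ in the $d+1$ functions $x_1,\ldots,x_d,|x|^2$, and put $\cN_i=\cP_{i-1}+|x|^2\cP_{i-1}$. Then
$$\cP_i=\Hom_i+\cN_i,\quad \cN_i\cP_l\subset\cN_{i+l},\quad \dim\cN_i=O(d^{i-1}),\quad \dim\cP_i\sim d^i/i!.$$
For a set $M$ of $i$ positive numbers put
$$F_M(x,y)=\prod_{m\in M}\Bigl(1-\frac{|x-y|^2}{m}\Bigr),\qquad c_M=\prod_{m\in M}\frac2m .$$
Expanding the product gives
\begin{equation}\label{lead}
F_M(\cdot,y)\equiv c_M\,y^i \pmod{\cN_i}.
\end{equation}
If $Y$ is a locally $i$-distance set, then the indicator function of each of its points is the restriction of some $F_M(\cdot,y)$. Hence $\cP_i|_Y=\R^Y$ and $|Y|\leq(1+o(1))d^i/i!$.

Suppose that all squared distances of $Y$ lie in $M$. Let $Q$ be the orthogonal projection of $\R^Y$ onto $(\cN_i|_Y)^\perp$. Then \eqref{lead} gives the matrix identity
\begin{equation}\label{top}
c_M\,Q\,\bigl((x,y)^i\bigr)_{x,y\in Y}\,Q=Q.
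\end{equation}
Identities of this kind underlie the bounds in \cite{DGS,NS,GY}.

Put $H(Y)=\dim\cP_{k-1}|_Y$. We apply Macaulay's theorem \cite[Theorem 4.2.10]{BH} to the Hilbert function of the projective points $(1:y:|y|^2)$, $y\in Y$. For a locally $k$-distance set $Y$ and an integer $t\geq k-1$, it says that
\begin{equation}\label{mac}
H(Y)\leq\binom{t}{k-1}\quad\Longrightarrow\quad|Y|\leq\binom{t+1}{k}.
\end{equation}
In particular $|Y|^{1-1/k}=O(H(Y))$.

\begin{lem}\label{orth}
Let $Y_1,\ldots,Y_s$ be disjoint finite subsets of $\R^d$. Suppose that for $i<l$ every point of $Y_l$ has at most $k-1$ distances to $Y_i$. Then
$$\sum_iH(Y_i)\leq\dim\Hom_{k-1}+O(sd^{k-2}).$$
\end{lem}

\begin{proof}
Let $V_i$ be the space of forms $\sum_{y\in Y_i}f(y)y^{k-1}$ with $f\perp\cN_{k-1}|_{Y_i}$. Such a form is zero exactly when $f\perp\cP_{k-1}|_{Y_i}$, so $\dim V_i\geq H(Y_i)-\dim\cN_{k-1}$.

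Let $x\in Y_l$ with $l>i$. Some $F_M(\cdot,x)$ with $|M|=k-1$ vanishes on $Y_i$. By \eqref{lead}, every form in $V_i$ vanishes at $x$. Hence the spaces $V_i$ are mutually orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We have $|X|\sim d^k/k!$. Fix $\delta>0$, and call a distance {\it rare} if it lies in $A(x)$ for fewer than $\delta|X|$ points $x$. Let $R$ be the set of points having a rare distance.

Select each rare distance independently with probability $1/2$. For some outcome, at least $2^{-k}|R|$ points have exactly one selected distance. Classify these points by that distance, and merge the classes into at most $1+1/\delta$ sets $Y_i$ of size at most $2\delta|X|$. The selected distance of a point does not occur between different sets $Y_i$, so Lemma \ref{orth} applies. Thus
$$2^{-k}|R|\leq(2\delta|X|)^{1/k}\sum_i|Y_i|^{1-1/k}=O(\delta^{1/k}d^k)$$
for large $d$.

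Classify the points of $X\setminus R$ by $A(x)$. The number of classes is bounded in terms of $\delta$ and $k$, and Lemma \ref{orth} applies again. Let the classes have sizes $\theta_i|X|$. By \eqref{mac} we get $\sum\theta_i^{1-1/k}\leq1+o(1)$, whereas $\sum\theta_i\geq1-O(\delta^{1/k})$. Hence $\max\theta_i\geq1-O(\delta^{1/k})-o(1)$. As $\delta$ is arbitrary, the largest set $X_0$ of points with a common $A(x)$ satisfies $|X_0|\sim|X|$.

Put $X_1=X\setminus X_0$, and let $t$ be the least integer with $H(X_0)\leq\binom{t}{k-1}$. By \eqref{mac} we have $\binom{t+1}{k}\geq\binom dk-|X_1|$. So $t\geq d-O(1+|X_1|/d^{k-1})$. Since $H(X_0)>\binom{t-1}{k-1}$, Lemma \ref{orth} for $X_0,X_1$ gives
$$|X_1|^{1-1/k}=O(H(X_1))=O(d^{k-2}+|X_1|/d).$$
The last term is $o(|X_1|^{1-1/k})$, because $|X_1|=o(d^k)$. Therefore $|X_1|=O(d^{k(k-2)/(k-1)})$, as required.
\end{proof}

\section{The smallest distances of a large distance set}\label{sec clique}

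In this section and the next, $X$ runs through a sequence of $k$-distance sets in $\R^d$ with
\begin{equation}\label{ass}
d\to\infty,\qquad|X|\sim d^k/k!,\qquad\spr(X)\geq1+d^{-o(1)}.
\end{equation}
We pass to subsequences freely, and statements are meant for large $d$. Scale $X$ so that its squared distances are $1=m_1<\cdots<m_k$.

We first find a gap among the distances. Put $a_1=\log d$ and
$$a_i=\min\{\log d,\ \log(2+1/(m_i-1))\}\qquad(i\geq2).$$
Then $a_1\geq\cdots\geq a_k\geq\log2$ and $a_k/a_1\to0$. So we may assume that $a_{r+1}/a_r\to0$ for a fixed $r$ with $1\leq r<k$. Put
$$j=k-r,\qquad L=\lceil\exp\sqrt{a_ra_{r+1}}\,\rceil,\qquad\gamma=\min\{1,m_{r+1}-1\}.$$
We call a quantity {\it negligible} if it is $O(L^{-C})$ for every constant $C$. Then $L\to\infty$, $1/\gamma=L^{o(1)}$, and both $m_r-1$ and $1/d$ are negligible.

Two distinct points are {\it near} if their squared distance is at most $m_r$, and {\it far} otherwise. The words neighbour, clique and component refer to the graph of near pairs. A clique has at most $r$ distances, and so has at most $(1+o(1))d^r/r!$ points. A component has diameter at most $2k$. Indeed, along a path the distance from the initial point changes by at most $2$ at each step, and it takes at most $k+1$ values.

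Define
$$E=\bigl(F_{\{m_{r+1},\ldots,m_k\}}(x,y)\bigr)_{x,y\in X},\qquad\kappa=\prod_{i>r}\frac{m_i}{m_i-1}=L^{o(1)}.$$
Then $\rank E\leq\dim\cP_j=O(d^j)$. The matrix $W=\kappa(E-I)$ vanishes outside the near pairs. At near pairs its entries are at most $1$ and differ negligibly from $1$. The aim of this section is the following.

\begin{prop}\label{cliques}
After deleting $o(d^k)$ points of $X$, there are a constant integer $q\geq1$ and a family $\cS$ of $O(d^j)$ cliques with the following properties. Every point lies in exactly $q$ members of $\cS$, every near pair lies in exactly one member, and $\kappa\to q$.
\end{prop}

For graphs with bounded smallest eigenvalue, decompositions of this type go back to Hoffman; see \cite{KKY}. Large cliques were applied to spherical codes with fixed angles in \cite{BDKS}. Those arguments use Ramsey's theorem, which is too weak when $\gamma$ is almost polynomially small. Polynomial bounds for cliques are proved in \cite{JMTZ}, under a bound on the smallest eigenvalue which we do not have. We use the next lemma instead.

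\subsection{A lemma on matrices}

We write $\|A\|_p$ for the Schatten norms of a matrix. Thus $\|A\|_1$ is the trace norm, $\|A\|_\infty$ is the operator norm, and $\|A\|=\|A\|_2$ is the Frobenius norm. For a matrix $A$ indexed by $X$, let $A^\flat$ be obtained by replacing the entries at near pairs by $0$. Note that $A^\flat$ retains the diagonal.

\begin{lem}\label{square}
Let $B$ be a symmetric matrix with $B^\flat=0$ and $\|B\|_\infty=1$. Suppose that $\|B\|_1\leq L^{O(1)}\|B\|^2$ and that $\max_x(B^2)_{xx}$ is negligible. Then $\|(B^2)^\flat\|/\|B\|$ is negligible.
\end{lem}

The resolvent argument in Step 4 below is adapted from Petz's treatment of equality in the monotonicity of relative entropy \cite{Petz}.

\begin{proof}
Put $n=\|B\|^2$. For numbers, $\approx$ means equality up to a negligible multiple of $n$. For matrices, it means that the difference has norm at most a negligible multiple of $\sqrt n$. Tuples of matrices are given the direct sum inner product.

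The Gaussian matrix $G=(e^{-|x-y|^2})$ is positive semidefinite. Write $G=\sum_av_av_a^{\mathsf T}$, and let $M_a$ be the diagonal matrix with diagonal $v_a$. The $M_a$ commute, $\sum M_a^2=I$, and entrywise multiplication by $G$ is the map
$$\cG(A)=\sum_aM_aAM_a.$$
Put $\alpha=e^{-1}$. Comparing entries gives
\begin{align}
\tfrac{\gamma}{10}\|A^\flat\|^2&\leq\alpha\|A\|^2-\langle A,\cG A\rangle+\|\diag A\|^2,\label{ray}\\
\|\cG A-\alpha A\|&\leq\|A^\flat\|+(m_r-1)\|A\|.\label{eig}
\end{align}

\smallskip\noindent{\it Step 1: the absolute value.}
Write $B=B_+-B_-$ for the decomposition into positive and negative parts, and put $P=B_++B_-$. Then $P^2=B^2$. Since $\langle B_+,\cG B_-\rangle\geq0$, we have $\langle P,\cG P\rangle\geq\langle B,\cG B\rangle\approx\alpha n$. Also
$$\|\diag P\|^2\leq\|B\|_1\max_x(B^2)_{xx}^{1/2}\approx0.$$
By \eqref{ray} and \eqref{eig}, $P^\flat\approx0$ and $\cG P\approx\alpha P$.

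\smallskip\noindent{\it Step 2: a small modification of $P$.}
Choose a negligible $\lambda>0$ such that $\delta=\lambda^{-2}\max_x(B^2)_{xx}$ is negligible. Let $\Pi$ be the spectral projection of $P$ for the eigenvalues greater than $\lambda$. Then $\Pi_{xx}\leq\delta$, and $\|P-\Pi P\|^2\leq\lambda\|B\|_1\approx0$.

Consider the space of matrices $A=\Pi A\Pi$. In this space $\|\diag A\|^2\leq\delta\|A\|^2$. Therefore
$$\Psi_0(A)=(\alpha+\sqrt\delta)^{-1}\,\Pi\,\cG(A)\,\Pi$$
is a contraction of it. Choose a negligible $\theta>0$ with $\|\Psi_0(\Pi P)-\Pi P\|\leq\theta^2\sqrt n$. Put
$$\Psi=(1-\theta)\Psi_0,\qquad R=\theta\sum_{i\geq0}\Psi^i(\Pi P).$$
Then $R$ is positive definite on the range of $\Pi$, where all inverses below are taken. Moreover $\Psi R\preceq R$, and
$$\|R-\Pi P\|\leq\theta\sum_i(1-\theta)^i\,i\theta^2\sqrt n\leq\theta\sqrt n.$$
So $R\approx P$ and $\cG R\approx\alpha R$. With $Z_a=\Pi M_a\Pi$ we have $\Psi(A)=\beta^{-1}\sum Z_aAZ_a$, where $\beta-\alpha$ is negligible.

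The map $\Psi$ is also a contraction for the Hilbert norm $\|A\|_R=\|R^{1/2}AR^{-1/2}\|$. Indeed, put $Y_a=R^{1/2}Z_aR^{-1/2}$. Then $\sum Y_a^{\mathsf T}Y_a\preceq\beta I$, because $\Psi R\preceq R$. Hence, for all $A'$ and $A''$,
$$\Bigl\langle A'',\sum Y_aA'Y_a\Bigr\rangle=\sum\langle A''Y_a^{\mathsf T},Y_aA'\rangle\leq\beta\|A''\|\,\|A'\|.$$

\smallskip\noindent{\it Step 3: commutativity.}
Put $C_{ab}=R^{1/2}Z_aZ_bR^{1/2}$ and $\Pi'=I-\Pi$. Then $\sum\|C_{ab}\|^2=\|\Pi\,\cG(R)\Pi\|^2\approx\alpha^2n$. Since the $M_a$ commute,
$$\sum_{a,b}\|C_{ab}-C_{ba}\|^2\leq4\sum_{a,b}\|R^{1/2}M_a\Pi'M_bR^{1/2}\|^2=4\|\Pi'\cG(R)\Pi'\|^2\approx0.$$
For the tuple $\mathbf A=(Z_bR)_b$ we obtain
$$\|\mathbf A\|_R^2=\langle R,\cG R\rangle\approx\alpha n,\qquad\langle\mathbf A,\Psi\mathbf A\rangle_R=\beta^{-1}\sum_{a,b}\langle C_{ba},C_{ab}\rangle\approx\alpha n.$$
As $\Psi$ is a contraction, $\|\Psi\mathbf A-\mathbf A\|_R^2\approx0$.

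\smallskip\noindent{\it Step 4: interpolation.}
Let $\rho$ be the positive definite operator $A\mapsto RAR^{-1}$, so that $\|A\|_R^2=\langle A,\rho A\rangle$. For $s>0$ put
$$K_s(\mathbf Y)=\|\mathbf A-\mathbf Y\|_R^2+s\|\mathbf Y\|^2,\qquad\mathbf A_s=\rho(\rho+s)^{-1}\mathbf A.$$
Completing the square gives $K_s(\mathbf Y)\geq K_s(\mathbf A_s)+s\|\mathbf Y-\mathbf A_s\|^2$. The map $\Psi$ contracts both norms, and $\|\mathbf A-\mathbf A_s\|_R\leq\|\mathbf A\|_R$. So Step 3 gives $K_s(\Psi\mathbf A_s)\leq K_s(\mathbf A_s)+\varepsilon^2n$, with a negligible $\varepsilon>0$ independent of $s$. Furthermore $\mathbf A$ and $\rho\mathbf A=(RZ_b)_b$ have norm at most $\|R\|$. Consequently
$$\|\Psi\mathbf A_s-\mathbf A_s\|=O\bigl(\sqrt n\,\min\{\varepsilon s^{-1/2},\,1,\,s^{-1}\}\bigr).$$
Now put
$$\Omega=(R^{1/2}M_bR^{1/2})_b=\rho^{1/2}\mathbf A=\frac1\pi\int_0^\infty\mathbf A_s\,s^{-1/2}\,ds.$$
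Integration gives $\|\Psi\Omega-\Omega\|=O(\varepsilon\log(1/\varepsilon)\sqrt n)$. Thus $\langle\Omega,\cG\Omega\rangle\approx\alpha\|\Omega\|^2$, and $\Omega^\flat\approx0$ by \eqref{ray}.

We may replace $R$ by $P$ here. In an eigenbasis of $R^{1/2}-P^{1/2}$, with eigenvalues $\mu_i$, we have $|(R-P)_{ii}|=|\mu_i|(R^{1/2}+P^{1/2})_{ii}\geq\mu_i^2$. Hence $\|R^{1/2}-P^{1/2}\|_4^2\leq\|R-P\|$. Also $\sum_b\|AM_bA'\|^2\leq\|A\|_4^2\|A'\|_4^2$ for all $A,A'$. Therefore $(P^{1/2}M_bP^{1/2})_b\approx\Omega$.

\smallskip\noindent{\it Step 5: conclusion.}
Put $D=(\cG-\alpha)P^{1/2}$ and
$$T=P^{1/2}D=\sum_b(P^{1/2}M_bP^{1/2})M_b-\alpha P.$$
The Cauchy--Schwarz inequality in each entry gives $\|T\|=O(\sqrt n)$ and $T^\flat\approx0$. Since $0\preceq P\preceq I$, \eqref{eig} gives
$$\|T\|^2\leq\langle T,D\rangle=\langle(\cG-\alpha)T,P^{1/2}\rangle\leq\|(\cG-\alpha)T\|\,\|B\|_1^{1/2}\approx0.$$
Pairing $T$ with $P$, we get $\langle P^{3/2},\cG P^{1/2}\rangle\approx\alpha n\approx\langle P,\cG P\rangle$.

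Take an eigenbasis of $P$, with eigenvalues $\lambda_i\in[0,1]$, and put $w_{il}=\sum_a(M_a)_{il}^2$ in this basis. Then
\begin{align*}
0\leq\langle P^3,\cG P\rangle-\langle P^2,\cG P^2\rangle
&=\tfrac12\sum w_{il}\lambda_i\lambda_l(\lambda_i-\lambda_l)^2\\
&\leq2\sum w_{il}\sqrt{\lambda_i\lambda_l}\,\bigl(\sqrt{\lambda_i}-\sqrt{\lambda_l}\,\bigr)^2\\
&=4\bigl(\langle P^{3/2},\cG P^{1/2}\rangle-\langle P,\cG P\rangle\bigr)\approx0.
\end{align*}
So $\langle P^2,\cG P^2\rangle\approx\langle P^3,\alpha P\rangle=\alpha\|P^2\|^2$. As $\diag P^2\approx0$, \eqref{ray} gives $(P^2)^\flat\approx0$.
\end{proof}

\subsection{Quasi-cliques}

For a clique $K$ with $L$ points and centroid $z$, we call
$$S=\{x\in X:|x-z|^2\leq(1+\gamma)/2\}$$
the {\it quasi-clique} of $K$.

\begin{lem}\label{quasi}
$(\mathrm{i})$ The quasi-clique of $K$ contains every point which is near to all points of $K$.\\
$(\mathrm{ii})$ A point of a quasi-clique $S$ is far from fewer than $L$ points of $S$. Hence $|S|=O(Ld^r)$.\\
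$(\mathrm{iii})$ Two distinct quasi-cliques have fewer than $L$ common points.
\end{lem}

\begin{proof}
The Gram matrix of the vectors $y-z$, $y\in K$, differs negligibly from $\frac12(I-J/L)$, where $J$ is the all-ones matrix. Let $x\in X$ with $|x-z|\leq2$. Then $\sum_{y\in K}(x-z,y-z)^2\leq4$. So some $y\in K\setminus\{x\}$ satisfies $|x-z|^2=|x-y|^2-\frac12+O(L^{-1/2})$. This proves (i). It also shows that
\begin{equation}\label{gap}
|x-z|^2=\tfrac12+O(L^{-1/2})\quad\text{for all }x\in S.
\end{equation}

Let $T\subset S$ have $L$ points and centroid $z_T$. As all distances are at least $1$, the mean of $|y-z_T|^2$ over $y\in T$ is at least $\frac12-\frac1{2L}$. By \eqref{gap}, $|z_T-z|=O(L^{-1/4})$. So for $x\in S$ the mean of $|x-y|^2$ over $y\in T$ is $1+O(L^{-1/4})<1+\gamma$. This proves the first part of (ii). By greedy colouring, $S$ is a union of $L$ cliques, which gives the second part.

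If $T$ lies in two quasi-cliques, then their centres are at distance $O(L^{-1/4})$. By \eqref{gap}, each of them contains the other.
\end{proof}

The next lemma finds large quasi-cliques. Counting four-cycles by means of the trace norm, after passing to a nearly biregular subgraph, is an idea used by Balla, Hambardzumyan and Tomon \cite{BHT}. Lemma \ref{square} shows that almost all of these four-cycles have near diagonals.

\begin{lem}\label{cover}
Let $U,V\subset X$ be nonempty, and equal or disjoint. Suppose that each point of $U$ has at most $\Delta_1$ neighbours in $V$, and each point of $V$ has at most $\Delta_2$ neighbours in $U$, where $\Delta_1,\Delta_2\geq d^{1/3}$. Let $F\subset U\times V$ be a set of near pairs with
$$|F|\geq L^{-O(1)}\max\{|U|\Delta_1,|V|\Delta_2\}.$$
Then some pair of $F$ lies in a quasi-clique which contains at least $L^{-O(1)}\Delta_1$ points of $V$. The last exponent depends only on the exponent in the hypothesis.
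\end{lem}

\begin{proof}
Put $e=|F|$ and $\Delta=\sqrt{\Delta_1\Delta_2}$, and let $C$ be the $U\times V$ submatrix of $W$. Components have bounded diameter. So on one component each factor $1-|x-y|^2/m_i$ is the inner product of a bounded vector depending on $x$ and a bounded vector depending on $y$. Taking tensor products, and then an orthogonal sum over the components, we get such a representation of $E$. Hence
$$\|C\|_1=O(\kappa\sqrt{|U||V|})\leq L^{O(1)}e/\Delta,\qquad e/2\leq\|C\|^2\leq L^{O(1)}e.$$
The inequality $\|C\|^2\leq\|C\|_1\|C\|_\infty$ and the degree bounds give $L^{-O(1)}\Delta\leq\|C\|_\infty\leq\Delta$.

Let $B$ be $C$ if $U=V$, and $\left(\begin{smallmatrix}0&C\\C^{\mathsf T}&0\end{smallmatrix}\right)$ otherwise. Extend it by zeros and divide it by $\|C\|_\infty$. Then $(B^2)_{xx}\leq L^{O(1)}d^{-1/3}$, and Lemma \ref{square} applies. Consider the quadruples $(x,x',y,y')\in U^2\times V^2$ in which $x$ and $x'$ are both near to $y$ and $y'$. By the lemma, those in which $y,y'$ are equal or far number at most a negligible multiple of $e\Delta^2$.

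Regard $F$ as a $0/1$ matrix. By H\"older's inequality,
$$e/2\leq\langle F,C\rangle\leq\|F\|_4\|C\|_1^{1/2}\|C\|^{1/2}.$$
Put $T(x,x')=\{y:(x,y),(x',y)\in F\}$. Then
$$\sum|T(x,x')|^2=\|F\|_4^4\geq L^{-O(1)}e\Delta_1\Delta_2,\qquad\sum|T(x,x')|\leq e\Delta_2.$$
So the sets of size at least $L^{-O(1)}\Delta_1$ contribute half of the first sum. In one such set $T=T(x,x')$, only a negligible proportion of the ordered pairs are not near. With positive probability, $L$ random points of $T$ form a clique $K$ such that half of $T$ is near to all of $K$. By Lemma \ref{quasi}(i), the quasi-clique of $K$ contains $x$ and half of $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cliques}]
We first show that the average degree $\Delta$ is at most $L^{O(1)}d^r$. We may assume $\Delta\geq d$. Put $b=1/(2k)$. Choose disjoint nonempty $U,V\subset X$ with $|U|\leq|V|$ which maximize
$$\mu=\frac{e}{|U|^b|V|^{1-b}},$$
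where $e$ is the number of near pairs between $U$ and $V$. A largest cut shows that $\mu\geq\Delta/4$.

Put $\sigma=4^{-1/b}$. By maximality, a subset of $U$ or of $V$ of relative size at most $\sigma$ meets at most $e/4$ of these pairs. Delete the points of $U$ with more than $\Delta_1=e/(\sigma|U|)$ neighbours in $V$, and the points of $V$ with more than $\Delta_2=e/(\sigma|V|)$ neighbours in $U$. At least $e/2$ pairs remain. We have $\Delta_1\geq\mu$ and $\Delta_2\geq\mu|X|^{-b}\geq d^{1/3}$. Lemmas \ref{cover} and \ref{quasi}(ii) now give the bound on $\Delta$.

After deleting at most $|X|/L$ points, we may assume that every degree is at most $L^{O(1)}d^r$. Let $\cS$ be the family of quasi-cliques of the remaining set which have at least $L^{-t}d^r$ points. If the constant $t$ is large, then Lemma \ref{cover} with $U=V=X$ shows that all but $d^{k+r}/L$ near pairs lie in members of $\cS$. By Lemma \ref{quasi}, a point in $s$ members has at least $s(L^{-t}d^r-(s+1)L)$ neighbours. So every point lies in at most $L^{O(1)}$ members.

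Let $N$ be the $X\times\cS$ incidence matrix. The entries of $\kappa E-NN^{\mathsf T}$ are at most $1$ at uncovered near pairs, and negligible at near pairs covered once. By Lemma \ref{quasi}, each row has at most $L^{O(1)}$ other nonzero entries, each of size at most $L^{O(1)}$. Thus
\begin{equation}\label{hs}
\|\kappa E-NN^{\mathsf T}\|^2=o(d^{k+r}).
\end{equation}
Moreover $\sum_{S\neq S'}|S\cap S'|^2\leq L^{O(1)}|X|=o(d^{k+r})$, so $N^{\mathsf T}N$ is close to the diagonal matrix with entries $|S|$. The matrices $NN^{\mathsf T}$ and $N^{\mathsf T}N$ have the same nonzero eigenvalues. By \eqref{hs}, this diagonal matrix is therefore at squared distance $o(d^{k+r})$ from a matrix of rank at most $\rank E$.

Keep only the $\rank E$ largest members of $\cS$, if there are more. The discarded members satisfy $\sum|S|^2=o(d^{k+r})$, so \eqref{hs} remains true. The matrix in \eqref{hs} now has rank $O(d^j)$, and hence
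$$\|\kappa E-NN^{\mathsf T}\|_1=o(d^k).$$
For entries in distinct rows and distinct columns, the sum of the absolute values is at most the trace norm. Take a maximal such collection of entries of absolute value at least $1/3$, and delete the $o(d^k)$ points which index its rows and columns. All remaining entries have absolute value less than $1/3$.

Restrict the members of $\cS$ to the remaining points. Each near pair is now covered once, no far pair is covered, and each point lies in $q$ members, where $q$ is the integer nearest to $\kappa$. Summing the diagonal gives $\kappa-q\to0$. Finally the members are cliques, so $q|X|=\sum|S|=O(d^jd^r)$. Thus $q$ is bounded, and we may take it constant.
\end{proof}

\section{The ratio of the distances}\label{sec ratio}

We keep the assumption \eqref{ass}, and replace $X$ by the subset given by Proposition \ref{cliques}. We shall prove the following.

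\begin{prop}\label{ratio}
We have $m_i=i$ for $1\leq i\leq k$. Moreover, $X$ contains a regular simplex of edge length $1$ with $(1-o(1))d$ vertices.
\end{prop}

For $p\in\Hom_j$ and $g\in\Hom_r$, Bombieri's inequality \cite{BBEM} states that $\|pg\|\geq\|p\|\|g\|$. In the sums below, $g$ runs over an orthonormal basis of $\Hom_r$. The reproducing kernel of $\Hom_i$ is $(x,y)^i/i!$. So if $p$ also runs over an orthonormal basis, then
\begin{equation}\label{frame}
\sum_{p,g}\langle\varphi,pg\rangle^2=\binom kr\|\varphi\|^2\qquad(\varphi\in\Hom_k).
\end{equation}
In particular $\|pg\|=O(\|p\|\|g\|)$. Since $\sum_i\partial_ix_i$ acts on $\Hom_l$ as the scalar $d+l$, every $p\in\Hom_j$ satisfies
\begin{equation}\label{sum}
\sum_g\|pg\|^2=\binom{d+k-1}{r}\|p\|^2.
\end{equation}

Let $c_1$ and $c_2$ be the constants $c_M$ for $M=\{m_1,\ldots,m_k\}$ and $M=\{m_{r+1},\ldots,m_k\}$. Let $Q$ be the projection of $\R^X$ onto $(\cN_k|_X)^\perp$. Define
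$$\Phi:\Hom_k\to\R^X,\qquad\Phi(\varphi)=\sqrt{k!\,c_1}\;Q(\varphi|_X).$$
By \eqref{top}, $\Phi\Phi^*=Q$. Since $|X|\sim\dim\Hom_k$, the projection $I-\Phi^*\Phi$ has rank $o(d^k)$. We attach to $x\in X$ the form $\varphi_x=\Phi^*1_{\{x\}}$, so that $\|\varphi_x\|^2=Q_{xx}$. For $x\in S\in\cS$ put $u_{x,S}=\sqrt2\,(x-z_S)$, where $z_S$ is the centroid of $S$.

\begin{lem}\label{divide}
We have $q=\binom kr$. There are unit forms $p_S\in\Hom_j$ such that all but $o(d^k)$ points $x$ satisfy $\|\varphi_x\|\to1$ and
$$|S|\sim\frac{d^r}{r!},\qquad\varphi_x=\frac{p_S\,u_{x,S}^r}{\sqrt{r!}}+o(1),\qquad\langle p_S,p_{S'}\rangle=o(1)$$
for every member $S$ through $x$ and every other member $S'$ through $x$. The errors are uniform.
\end{lem}

\begin{proof}
For $f\in\R^X$ put $\Theta f=\sqrt{c_2/j!}\,\sum_yf(y)y^j$. By \eqref{lead},
\begin{equation}\label{theta}
\langle\Theta f,\Theta f'\rangle=\langle f,Ef'\rangle\qquad\text{if }f\perp\cN_j|_X.
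\end{equation}
Choose a base point in each component, and let $\bar x$ be $x$ minus the base point of its component. Then $|\bar x|\leq2k$. For $v\in\R^d$ put $g_v(x)=g(\bar x-v)$. We claim that
\begin{equation}\label{mult}
\Phi(\Theta f\cdot g)=b\,Q(Ef\cdot g_v),\qquad\text{where }b^2=\frac{k!\,c_1}{j!\,c_2}\to\frac{2^rk!}{j!}.
\end{equation}
It suffices to take $f=1_{\{y\}}$. Then $Ef$ vanishes outside the component of $y$, and on this component $g_v$ is a translate of $g$. So $Ef\cdot g_v$ is the restriction of a polynomial congruent to $c_2y^jg$ modulo $\cN_k$. This proves the claim.

By \eqref{frame}, the quadratic form $p\mapsto\sum_g\|(I-\Phi^*\Phi)(pg)\|^2$ on $\Hom_j$ has trace $o(d^k)$. So it is $o(d^r)\|p\|^2$ on a subspace of codimension $o(d^j)$. Let $\mathcal K$ be the space of those $f\perp\cN_j|_X$ for which $\Theta f$ lies in this subspace. It has codimension $o(d^j)$ in $\R^X$. By \eqref{mult},
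\begin{equation}\label{approx}
\sum_g\|\Theta f\cdot g-b\,\Phi^*(Ef\cdot g_v)\|^2=o(d^r)\|\Theta f\|^2\qquad(f\in\mathcal K).
\end{equation}

Let $N$ be the incidence matrix of $\cS$. By Proposition \ref{cliques}, $\|NN^{\mathsf T}\|_\infty=O(d^r)$ and $\|qE-NN^{\mathsf T}\|_\infty=o(d^r)$. The off-diagonal part of $N^{\mathsf T}N$ has squared norm $O(d^k)$. It follows that the numbers
$$\omega_S=\dist(1_S,\mathcal K)^2+d^{-2r}\bigl\|qE1_S-|S|1_S\bigr\|^2+\sum_{x\in S}(1-Q_{xx})$$
satisfy $\sum_S\omega_S\leq\varepsilon^8d^k$ for some $\varepsilon\to0$. Call $S$ {\it good} if $|S|\geq\varepsilon d^r$ and $\omega_S\leq\varepsilon^7d^r$. The other members cover $O(\varepsilon d^k)$ points.

For good $S$, let $f_S$ be the projection of $q1_S/|S|$ onto $\mathcal K$. Then $\|Ef_S-1_S\|^2=O(\varepsilon^5d^r)$. By \eqref{theta}, good members satisfy
\begin{equation}\label{gram}
\langle\Theta f_S,\Theta f_{S'}\rangle=q|S\cap S'|/|S|+o(1).
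\end{equation}
Put $p_S=\Theta f_S/\|\Theta f_S\|$. Define linear maps on $\Hom_r$ by
$$M_S\,g=p_Sg,\qquad T_S\,g=\bigl(\sqrt{r!}\,g(u_{x,S})\bigr)_{x\in S}\in\R^S\subset\R^X.$$
Apply \eqref{approx} to $f_S$, with the bounded vector $v$ for which $\bar x-v=x-z_S$ on $S$. The sum $\sum_gg_v(x)^2=|\bar x-v|^{2r}/r!$ is bounded on $X$, so we may replace $Ef_S$ by $1_S$. We obtain
\begin{equation}\label{MT}
\Bigl\|M_S-\sqrt{\tbinom kr/q}\;\Phi^*T_S\Bigr\|^2=o(d^r).
\end{equation}

All singular values of $M_S$ are at least $1$, and $\rank T_S\leq|S|$. So $|S|\geq(1-o(1))d^r/r!$. As $S$ is a clique, $|S|\sim d^r/r!$ and $|u_{x,S}|\to1$. In particular $\|T_S\|^2\sim|S|$.

We have $T_ST_S^*=((u_{x,S},u_{y,S})^r)_{x,y}$. By \eqref{top} for $S$, at least $|S|-O(d^{r-1})$ singular values of $T_S$ are at least $1$. Hence $\|T_S-O_S\|^2=o(d^r)$ for a partial isometry $O_S:\Hom_r\to\R^S$ of rank $(1-o(1))|S|$. The last term of $\omega_S$ gives $\|\Phi^*O_S\|^2\sim|S|$. On the other hand $\|M_S\|^2\sim|S|$ by \eqref{sum}. So \eqref{MT} forces $q=\binom kr$.

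Up to errors of squared norm $o(d^r)$, the four maps $\Phi^*$, $\Phi^*O_SO_S^*$, $M_SO_S^*$ and $M_ST_S^*$ now agree on $\R^S$. As $T_S^*1_{\{x\}}=u_{x,S}^r/\sqrt{r!}$, this means that
$$\sum_{x\in S}\bigl\|\varphi_x-p_Su_{x,S}^r/\sqrt{r!}\,\bigr\|^2=o(d^r).$$
Sum over the good members and use Markov's inequality. Together with \eqref{gram} and $\sum_x(1-Q_{xx})=O(d^{k-1})$, this proves the lemma.
\end{proof}

Let $X^{(0)}$ be the set of points which satisfy the conclusion of Lemma \ref{divide}.

\begin{lem}\label{factor}
We have $r=1$ and $q=k$. Let $x\in X^{(0)}$ lie in $S_1,\ldots,S_k$, and put $u_i=u_{x,S_i}$. Then, uniformly in $x$,
$$(u_i,u_l)=\delta_{il}+o(1),\qquad\varphi_x=\pm u_1\cdots u_k+o(1),\qquad p_{S_i}=\pm\prod_{l\neq i}u_l+o(1).$$
\end{lem}

\begin{proof}
Take any sequence of points $x\in X^{(0)}$, with cliques $S_1,\ldots,S_q$. Choose orthonormal coordinates in which $u_1,\ldots,u_q$ involve only the first $q$ variables. Expand $\varphi_x$ and the $p_{S_i}$ in these variables. The coefficients are polynomials in the other variables, and they span a Euclidean space of bounded dimension. So we may pass to a limit along a subsequence.

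We obtain unit vectors $u_i\in\R^q$, and vector-valued polynomials $\varphi$ and $p_i$ on $\R^q$. Here $\deg\varphi\leq k$, $\|\varphi\|=1$, the $p_i$ are orthonormal, and $\varphi=p_iu_i^r/\sqrt{r!}$ for every $i$. If $u_i=\pm u_l$ for some $i\neq l$, then $p_i=\pm p_l$, which is impossible. So each component of $\varphi$ is divisible by $u_1^r\cdots u_q^r$, and
$$r\binom kr=rq\leq k.$$
As $1\leq r<k$, this gives $r=1$ and $q=k$. Moreover $\varphi$ is a constant times $u_1\cdots u_k$. The constant is a scalar, since $\varphi_x$ has total degree $k$.

The identity $\|u_ip_i\|^2=\|p_i\|^2+\|\partial_{u_i}p_i\|^2$ shows that $\partial_{u_i}p_i=0$. So the linear factors $u_l$ of $p_i$ are orthogonal to $u_i$, and the constant is $\pm1$. Since the sequence of points was arbitrary, the errors are uniform.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratio}]
As $r=1$, the members of $\cS$ are regular simplices of edge length $1$. So Lemma \ref{divide} gives the second statement.

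Let $X^{(t+1)}$ consist of the points $x\in X^{(t)}$ such that each member through $x$ has at least half of its points in $X^{(t)}$. Then
$$|X\setminus X^{(t+1)}|\leq(2k+1)|X\setminus X^{(t)}|,$$
so there is a point $x_0\in X^{(k)}$. Let $u_1,\ldots,u_k$ be its vectors in Lemma \ref{factor}. We exchange these vectors one at a time.

We construct $x_t\in X^{(k-t)}$ and $v_t\in\R^d$ for $1\leq t\leq k$. The vectors $u_1,\ldots,u_k,v_1,\ldots,v_t$ will be orthonormal up to $o(1)$, and
$$\varphi_{x_t}=\pm v_1\cdots v_tu_{t+1}\cdots u_k+o(1).$$
Suppose that $x_{t-1}$ is given. Compare this expression for $\varphi_{x_{t-1}}$ with Lemma \ref{factor}. By unique factorization, applied to a limit in at most $2k$ variables, some $S\ni x_{t-1}$ has $u_{x_{t-1},S}=\pm u_t+o(1)$.

Since $S$ is a regular simplex, $\sum_{x\in S}(u_{x,S},w)^2\leq|w|^2$ for every $w$. So we can choose $x_t\in S\cap X^{(k-t)}$ such that $v_t=u_{x_t,S}$ has inner product $o(1)$ with all the earlier vectors. Then $\varphi_{x_t}=p_Sv_t+o(1)$ has the required form. Also
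$$x_t-x_{t-1}=(v_t\mp u_t)/\sqrt2+o(1).$$
It follows that $|x_t-x_0|^2\to t$ for $1\leq t\leq k$. There are only $k$ distances, so $m_t\to t$.

To get equality we use the integrality argument of \cite{LRS,Noz}. Put
$$K_i=\prod_{l\neq i}\frac{m_l}{m_l-m_i},$$
and let $A_i$ be the adjacency matrix for the squared distance $m_i$. The columns of $A_i+K_iI$ lie in $\cP_{k-1}|_X$. So $-K_i$ is an eigenvalue of the integer matrix $A_i$ with multiplicity greater than $|X|/2$, and hence it is an integer. Since $K_i$ converges, it is eventually equal to its value at $(m_1,\ldots,m_k)=(1,\ldots,k)$, which is nonzero.

Lagrange interpolation gives $\sum_iK_im_i^e=0$ for $1\leq e\leq k-1$. Regard this as a system in $m_2,\ldots,m_k$ with fixed coefficients $K_i$. Its Jacobian determinant at the solution $(2,\ldots,k)$ is a nonzero multiple of a Vandermonde determinant. So this solution is isolated, and $m_i=i$ for large $d$.
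\end{proof}

\section{Optimal distance sets}\label{sec opt}

\subsection{Sets with the distances of the Johnson set}

We now scale the squared distances to be $2,4,\ldots,2k$. Call $z\in\R^d$ {\it admissible} for $X$ if $|z-x|^2\in\{0,2,\ldots,2k\}$ for all $x\in X$. In particular the points of $X$ are admissible.

\begin{prop}\label{exact}
Let $X\subset\R^d$ have squared distances $2,4,\ldots,2k$, and let it contain a regular simplex of edge length $\sqrt2$ with $(1-o(1))d$ vertices. If $|X|\geq\binom{d+1}{k}-\frac12\binom d{k-1}$ and $d$ is large, then all admissible points lie in one congruent copy of $J_d(k)$.
\end{prop}

Once coordinates are available, the proof compares points with disjoint supports, in the manner of Deza, Erd\H{o}s and Frankl \cite{DEF}.

\begin{proof}
Let $e_1,e_2,\ldots$ be the standard basis vectors, and put $e_T=\sum_{i\in T}e_i$. We use the following coordinates twice. Suppose that $\R^d=\mathcal A\times\R^h$, where $\mathcal A$ is a hyperplane of $\R^n$ with constant coordinate sum, $n+h=d+1$, and $h=o(d)$. Suppose also that $X$ contains a $0/1$ vector of $\mathcal A$ of weight at most $k$, and that every $e_i-e_l$ is an integer combination of differences of points of $X$.

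All squared distances between an admissible point $z$ and $X$ are even. So the coordinates of the projection of $z$ onto $\mathcal A$ are congruent modulo $1$. Write this projection as $\xi+\tau\mathbf 1$, with $\xi=\xi(z)\in\mathbb Z^n$ and $|\tau|\leq1/2$. It has bounded norm, so $|\xi|=O(1)$. Let $\eta=\eta(z)$ be the component of $z$ in $\R^h$. For admissible $z,z'$,
\begin{equation}\label{coord}
|z-z'|^2=|\xi-\xi'|^2+|\eta-\eta'|^2-\frac{(\xi-\xi',\mathbf 1)^2}{n}.
\end{equation}
The last term is $O(1/d)$.

Every function on $X$ is a polynomial of degree at most $k$ in $\xi$, $\eta$ and $|z|^2$. Fix a bounded set of indices and an integer $t\leq k$. Consider the points of $X$ for which $\xi$ has at most $t$ nonzero entries outside this set. Monomials involving more than $t$ of those variables vanish on them. Counting the other monomials, we see that the number of these points is
\begin{equation}\label{count}
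O\bigl(d^t(h+1)^{k-t}\bigr).
\end{equation}

\smallskip\noindent{\it Step 1: most points lie in a Johnson set.}
Take the given simplex to be $\{e_1,\ldots,e_n\}$. Fix a small constant $\delta>0$, and call an index {\it light} if it lies in the support of $\xi(z)$ for fewer than $\delta|X|$ points $z\in X$. Only $O(1)$ indices are not light. By \eqref{count}, the set $X^*$ of points whose support contains at least $k$ light indices has size $(1-o(1))|X|$.

Let $z,z'\in X^*$. As $\delta$ is small, some $z''\in X^*$ has no light index of its support in common with $z$ or $z'$. Then $|\xi-\xi''|^2\geq2k$, while $|z-z''|^2\leq2k$. By \eqref{coord}, the light part of $\xi$ has exactly $k$ nonzero entries, and these are $\pm1$. The remaining entries of $\xi$ agree with those of $\xi''$, and $|\eta-\eta''|=o(1)$. The same holds for $z'$. Hence the integers $|z-z'|^2$ and $|\xi-\xi'|^2$ are equal. So $X^*$ is congruent to a set of vectors with $k$ entries $\pm1$ and all other entries $0$.

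Two such vectors with opposite signs at one index must have another common index, since otherwise their squared distance is $2k+2$. So an index at which both signs occur is used by only $O(d^{k-2})$ vectors. Discard these $O(d^{k-1})$ vectors, and change the signs of coordinates as needed. We obtain a subset of $X$ congruent to $\{e_T:T\in\mathcal T\}$, where $\mathcal T$ consists of $(1-o(1))d^k/k!$ subsets of $\{1,\ldots,n\}$ of size $k$.

All but $o(d)$ indices have degree $(1-o(1))\binom d{k-1}$ in $\mathcal T$. Delete the other indices and the sets containing them. This changes each remaining degree by $o(d^{k-1})$. Extending the congruence and renaming $n$, we reach the following situation.
\begin{quote}
$(*)$ The space $\R^d$ is identified with the hyperplane of $\R^{d+1}$ of coordinate sum $k$. The family $\mathcal T=\{T\subset\{1,\ldots,n\}:e_T\in X\}$ has $(1-o(1))d^k/k!$ members, and every index $i\leq n$ lies in at least $\frac18\binom d{k-1}$ of them.
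\end{quote}

\smallskip\noindent{\it Step 2: the remaining points.}
Enlarge $n$ as long as this is possible while keeping $(*)$. In doing so we allow isometries which fix the affine hull $\mathcal A$ of $J_{n-1}(k)$. Put $h=d+1-n=o(d)$.

Choose an index $l$ of degree $(1-o(1))\binom d{k-1}$. By $(*)$, every $e_i-e_l$ with $i\leq n$ is a difference of two points $e_T\in X$. So the coordinates $\xi,\eta$ are available for this $\mathcal A$. For admissible $z$ and $T\in\mathcal T$, \eqref{coord} reads
\begin{equation}\label{nu}
|z-e_T|^2=\nu+k-2\sum_{i\in T}\xi_i,\qquad\nu=|\xi|^2+|\eta|^2-\frac{(k-(\xi,\mathbf 1))^2}{n}.
\end{equation}
Take $T$ disjoint from the support of $\xi$. Then $\nu$ is an integer with $\nu\leq k$ and $\nu\equiv k\pmod2$. It follows that $|\xi|^2\leq\nu\leq k$.

If $h=0$, the integrality of $\nu$ gives $(\xi,\mathbf 1)=k$. Then $\xi$ is a $0/1$ vector of weight $k$, so $z\in J_d(k)$, and we are done.

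Suppose that $h\geq1$. By \eqref{count}, only $O(d^{k-2}h^2)=o(hd^{k-1})$ points of $X$ have support of size at most $k-2$. For any other point of $X$, we have $\nu=k$, and the nonzero entries of $\xi$ are $\pm1$. For each index $i$ in the support, $(*)$ gives a set $T\in\mathcal T$ which meets the support exactly in $i$. So $\xi_i=1$ by \eqref{nu}. If the support has size $k$, then $\eta=0$ and $z\in J_{n-1}(k)$.

If the support has size $k-1$, then $|\eta|^2=1+1/n$. By \eqref{coord}, two different vectors $\eta$ arising in this way have squared distance $2$ or $4$. Each has at most one other at squared distance $4$, since two such vectors would be within $o(1)$ of each other. So they split into two sets, each with Gram matrix $I+J/n$. Hence there are at most $2h$ of them.

Suppose that one of these vectors $\eta$ occurs for at least $\frac18\binom d{k-1}$ points. An isometry fixing $\mathcal A$ takes it to $e_{n+1}-\frac1n(e_1+\cdots+e_n)$. The points then become $0/1$ vectors of weight $k$ containing the index $n+1$. This contradicts the choice of $n$. Therefore
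$$|X|\leq\binom nk+\Bigl(\frac14+o(1)\Bigr)h\binom d{k-1}\leq\binom{d+1}{k}-\Bigl(\frac34-o(1)\Bigr)h\binom d{k-1},$$
contrary to the hypothesis. So $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from (iii). Suppose that (ii) or (iii) fails for every choice of $c$ and $d_0$. Letting $c\to0$ and $d_0\to\infty$, we get a sequence of counterexamples which satisfies \eqref{ass}. Along a subsequence, Proposition \ref{ratio} gives the conclusion of (ii), and then Proposition \ref{exact} gives (iii). This is a contradiction.
\end{proof}

\subsection{Optimal locally distance sets}

\begin{proof}[Proof of Theorem \ref{dich}]
Let $X_0$ be the largest set of points of $X$ with a common $A(x)$. By Theorem \ref{local}, it omits $O(d^{\,k-1-1/(k-1)})$ points. In view of its size, $X_0$ is a $k$-distance set, and $A(X_0)$ is this common set. So every nonzero distance from a point of $X$ to $X_0$ lies in $A(X_0)$.

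If the theorem fails, then there is a sequence of counterexamples for which $X_0$ satisfies \eqref{ass}. We have $|X_0|\geq\binom{d+1}{k}-o(d^{k-1})$. So, along a subsequence and after scaling, Propositions \ref{ratio} and \ref{exact} apply to $X_0$. Every point of $X$ is admissible for $X_0$. Hence $X$ lies in a copy of $J_d(k)$, and equals it by cardinality. This is a contradiction.
\end{proof}

We end with two questions on the sets which our theorems leave open. The proof gives no explicit value of $c$. By Remark \ref{tight}, a value greater than $1/2$ for $k=2$ or $3$ would leave only finitely many tight $4$-designs or $7$-designs, respectively.

\begin{prob}
Does Theorem \ref{main}(i) hold for every $c<1/2$?
\end{prob}

\begin{prob}
Let $k\geq4$. Is $DS_d(k)=LDS_d(k)=\binom{d+1}{k}$ for all large $d$?
\end{prob}

\end{document}
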